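\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tht}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Neg}{\operatorname{neg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Beyond the simple loop, the eigenvalues of Hermitian Toeplitz matrices have quasi-periodic asymptotics}
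\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known asymptotic expansions for the inner eigenvalues of $n\times n$ Hermitian Toeplitz matrices require the symbol to take the values in question only twice per period. We remove this restriction. For every nonconstant real-analytic symbol we determine all $n$ eigenvalues, with their indices and with an exponentially small error, from the inertia of an explicit matrix of bounded size. For every smooth symbol, at levels that are crossed transversally $2r$ times, we reduce the $j$th eigenvalue to an equation for one eigenphase of an explicit unitary $r\times r$ matrix. The resulting expansions have quasi-periodic coefficients. We deduce that an analytic symbol admits a regular two term expansion if and only if it has just two intervals of monotonicity. We also prove that the gaps between the eigenvalues of banded Hermitian Toeplitz matrices always have limit distributions along residue classes of $n$, and that for $r\ge2$ they generically show linear level repulsion.
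\end{abstract}

\section{Main results}

Consider the $n\times n$ versions of the matrix
\[
T_6(g)=\begin{pmatrix}
0&1&1&&&\\ 1&0&1&1&&\\ 1&1&0&1&1&\\ &1&1&0&1&1\\ &&1&1&0&1\\ &&&1&1&0
\end{pmatrix},\qquad g(x)=2\cos x+2\cos 2x .
\]
The symbol $g$ takes each value in $(0,4)$ twice per period. Inside this interval the eigenvalues $\la_{n,1}\le\dots\le\la_{n,n}$ have a \emph{regular expansion}
\begin{equation}\label{regular}
\la_{n,j}=\sum_{k=0}^p\frac{f_k(j/n)}{n^k}+o\left(\frac1{n^p}\right)
\end{equation}
with continuous functions $f_k$. But two thirds of the eigenvalues lie in $(-9/4,0)$, where each value is taken four times, and the existing expansions do not apply to them. Barrera, B\"ottcher, Grudsky, and Maximenko \cite{BBGM} discovered that a degenerate minimum can destroy \eqref{regular} for $p=4$ and the first few eigenvalues. We will see that an additional oscillation of the symbol destroys it already for $p=1$ and for a positive proportion of the eigenvalues. Our purpose is to find the law that holds in general.

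From now on $g$ is any nonconstant real $2\pi$-periodic $C^\infty$ function, not necessarily even, and $T_n(g)=(\hat g_{j-k})_{j,k=1}^n$. Put
\[
N_n(\la)=\#\{j:\la_{n,j}\le\la\},\qquad \mu(\la)=\frac1{2\pi}\bigl|\{x\in[0,2\pi]:g(x)\le\la\}\bigr|,
\]
and let $Q(u)=\min\{\la\in g(\bR):\mu(\la)\ge u\}$ be the quantile function. We split off the zeros of $g-\la$ by writing
\begin{equation}\label{fact}
g(x)-\la=P_\la(x)h_\la(x),\qquad P_\la(x)=\pm\prod_{k=1}^{2r}2\sin\frac{x-y_k}2,\qquad h_\la>0\text{ on }\bR .
\end{equation}
Here $\la$ runs through a compact interval $J\subset g(\bR)$, and we work in one of two settings.
\begin{itemize}
\item[(A)] The symbol is analytic in a neighborhood of a strip $|\Im x|\le\de$, $\de>0$, and takes no value from $J$ on the lines $|\Im x|=\de$. The $y_k$ are the zeros of $g-\la$ in the strip, taken modulo $2\pi$ and with multiplicities.
\item[(S)] The interval $J$ contains no critical value of $g$. The $y_k$ are the real zeros of $g-\la$ modulo $2\pi$.
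\end{itemize}
In both settings the number of zeros is even and does not depend on $\la\in J$. With $\log h_\la(x)=\sum c_ke^{ikx}$, we introduce the conjugate function and the phase
\begin{equation}\label{phase}
\eta_\la(x)=-i\sum_{k\ne0}\sgn(k)\,c_ke^{ikx},\qquad \Theta(x)=\Theta_{n,\la}(x)=(n+r)x+\eta_\la(x).
\end{equation}
Choose a real $\al$ such that no $\Theta(y_k)$ lies in $\al+2\pi\bZ$. Let $M_n(\la)=(m_{k-l})_{k,l=1}^r$ be the $r\times r$ Toeplitz matrix with the entries
\begin{equation}\label{M}
m_k=-\frac12\sum_{y}\Res_{x=y}\ \frac{e^{-ikx}}{P_\la(x)}\cot\frac{\Theta(x)-\al}2,
\end{equation}
the sum being over the distinct zeros of $P_\la$ modulo $2\pi$. In setting (S) the residue means $e^{-iky}\cot\frac{\Theta(y)-\al}{2}/P_\la'(y)$. Denoting by $\Neg$ the number of negative eigenvalues, we put
\begin{equation}\label{K}
K_n(\la)=\#\bigl\{x\in[0,2\pi):\Theta(x)\in\al+2\pi\bZ,\ P_\la(x)<0\bigr\}-\Neg M_n(\la).
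\end{equation}
For large $n$ the phase is increasing, and the first term is a sum of differences of the integers $\lfloor(\Theta(y)-\al)/2\pi\rfloor$ at the real zeros $y$. Thus $n$ enters \eqref{K} only as a parameter in an expression of bounded size.

The range of any nonconstant real-analytic symbol can be covered by finitely many intervals of type (A). We fix such a cover, so that $K_n$ is defined on all of $g(\bR)$.

\begin{thm}\label{T1}
Let $g$ be nonconstant and real-analytic. There are $c,C>0$ such that for all sufficiently large $n$ and all $\la\in g(\bR)$ the matrix $M_n(\la)$ is Hermitian, $K_n(\la)$ does not depend on $\al$, and
\[
N_n(\la-Ce^{-cn})\le K_n(\la)\le N_n(\la+Ce^{-cn}).
\]
Consequently, for every $j\in\{1,\dots,n\}$,
\[
\bigl|\la_{n,j}-\inf\{\la\in g(\bR):K_n(\la)\ge j\}\bigr|\le Ce^{-cn}.
\]
\end{thm}

Nothing is assumed here about the number or the order of the critical points, and the estimate is uniform across the critical values.

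Between the critical values analyticity is not needed and the answer is more transparent. A \emph{regular interval} is an open interval $\Om\subset g(\bR)$ without critical values. For $\la\in\Om$ the set $\{g<\la\}$ consists, modulo $2\pi$, of $r$ arcs $(a_k,b_k)$, where $a_1<b_1<\dots<a_r<b_r<a_1+2\pi$ are smooth functions of $\la$ and $a_k'<0<b_k'$. We say that $g$ has \emph{$r$ loops} over $\Om$. We use setting (S) and write
\[
y(\la)=(a_1,\dots,a_r,b_1,\dots,b_r),\qquad w_n(\la)=\bigl(\Theta_{n,\la}(y_k)\bigr)_{k=1}^{2r}=ny(\la)+\psi(\la).
\]
The function $\psi$ is smooth and independent of $n$. Let $\Pi_a(x)=\prod_k2\sin\frac{x-a_k}2$, define $\Pi_b$ likewise, and let $S=S(\la)$ be the $r\times r$ matrix
\begin{equation}\label{S}
S_{lk}=\left|\frac{\Pi_a(b_l)\,\Pi_b(a_k)}{\Pi_b'(b_l)\,\Pi_a'(a_k)}\right|^{1/2}\frac1{2\sin\frac{b_l-a_k}2}.
\end{equation}
This matrix turns out to be orthogonal. For $w=(A_1,\dots,A_r,B_1,\dots,B_r)\in\bR^{2r}$ put $A=\diag(A_k)$, $B=\diag(B_k)$, and
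\[
U(\la,w)=S^\top e^{iB}Se^{-iA},\qquad \si(w)=\sum_{k=1}^r(B_k-A_k).
\]
Then $U$ is unitary and $\det U=e^{i\si(w)}$. List all real $\tht$ for which $e^{i\tht}$ is an eigenvalue of $U$, with multiplicities, as a non-increasing sequence $\tht_j(\la,w)$, $j\in\bZ$. There is exactly one way to number this list so that
\begin{equation}\label{norm}
\tht_0+\tht_{-1}+\dots+\tht_{1-r}=\si(w).
\end{equation}
Finally, let $\bT=\bR/2\pi\bZ$, and let
\[
s_{n,j}=n\bigl(\mu(\la_{n,j+1})-\mu(\la_{n,j})\bigr)
\]
be the gaps between the eigenvalues, measured in units of the mean gap.

\begin{thm}\label{T2}
Let $g\in C^\infty$ have $r$ loops over a regular interval $\Om$, and let $J,J'\subset\Om$ be compact intervals with $J$ in the interior of $J'$. The following holds for large $n$, uniformly in the indices $j$ for which $u_{n,j}:=Q(j/n)\in J$.

\medskip
{\rm (a)} The equation
\begin{equation}\label{main}
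\tht_j\bigl(\la,w_n(\la)\bigr)=0
\end{equation}
has exactly one solution $\Lambda_{n,j}$ in $J'$, and $\la_{n,j}=\Lambda_{n,j}+O(n^{-p})$ for every $p$.

\medskip
{\rm (b)} There is a locally Lipschitz function $F_1$ on $\Om\times\bT^{2r}$ such that
\[
\la_{n,j}=u_{n,j}+\frac{F_1\bigl(u_{n,j},\,ny(u_{n,j})\bigr)}n+O\left(\frac1{n^2}\right).
\]

{\rm (c)} There are an open set $\mathcal O\subset\Om\times\bT^{2r}$ and smooth functions $F_2,F_3,\dots$ on $\mathcal O$ with the following property. Fix $p\ge1$ and $\gamma>0$. If $n$ is large and $s_{n,j-1},s_{n,j}\ge\gamma$, then $(u_{n,j},ny(u_{n,j}))\in\mathcal O$ and
\[
\la_{n,j}=u_{n,j}+\sum_{k=1}^p\frac{F_k\bigl(u_{n,j},\,ny(u_{n,j})\bigr)}{n^k}+O\left(\frac1{n^{p+1}}\right).
\]
For $r=1$ the condition on the gaps is not needed and the $F_k$ do not depend on their second argument.
\end{thm}

For $r=1$ equation \eqref{main} reads $\Theta(b_1)-\Theta(a_1)=2\pi j$. This is the familiar equation of the simple-loop theory, and (c) is the regular expansion. For $r\ge2$ the rapidly rotating argument $ny(u_{n,j})$ cannot be dispensed with.

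\begin{thm}\label{T3}
{\rm (a)} Let $g$ have $r\ge2$ loops over $\Om$ and let $J\subset\Om$ be a compact interval. Suppose that $g$ is real-analytic, or that for some $\la\in J$ the largest and the smallest of the numbers $g'(y_k(\la))$ occur only once each. Then there are an interval $J_0\subset J$ and $c>0$ such that
\[
\max_{0\le k<4^r}|s_{n,j+k}-1|\ge c
\]
for all large $n$ and all $j$ with $u_{n,j}\in J_0$. Expansion \eqref{regular} with $p=1$ does not hold uniformly for $u_{n,j}\in J$, not even along a subsequence of the $n$.

\medskip
{\rm (b)} A nonconstant real-analytic symbol admits \eqref{regular} with $p=1$, uniformly in $1\le j\le n$ and with $f_0,f_1\in C[0,1]$, if and only if it has exactly one local maximum per period.
\end{thm}

Intervals are always understood to have positive length. The theorem and its proof remain valid if $n$ is replaced by $n+1$ or $n+2$ on the right of \eqref{regular}.

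Since the gaps are no longer asymptotically equal, one can ask for their distribution. We call $g$ \emph{nonresonant} over $\Om$ if for every nonzero $m\in\bZ^{2r}$ with $\sum m_k=0$ the function
\[
m\cdot y'(\la)=\sum_{k=1}^{2r}\frac{m_k}{g'(y_k(\la))}
\]
is different from zero almost everywhere on $\Om$. If $w$ is uniformly distributed on $\bT^{2r}$, the zeros $\tau$ of $\det\bigl(I-U(\la,w+\tau y'(\la)/\mu'(\la))\bigr)$ form a stationary point process on $\bR$. Let $\nu_\la$ be the law of its gaps; see \eqref{nu}. It depends only on the points at which $g$ crosses the level $\la$ and on the slopes of $g$ there.

\begin{thm}\label{T4}
{\rm (a)} Let $g\in C^\infty$ be nonresonant with $r$ loops over $\Om$, and let $J\subset\Om$ be a compact interval. The empirical distribution of the gaps $s_{n,j}$ with $u_{n,j}\in J$ converges weakly to the probability measure
\[
\nu_J=\frac1{|\mu(J)|}\int_J\nu_\la\,d\mu(\la),
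\]
which is supported in $[0,r]$. If $r\ge2$, there are $c,C>0$ such that
\begin{equation}\label{repulsion}
cs^2\le\nu_J([0,s])\le Cs^2\qquad(0<s\le1).
\end{equation}

{\rm (b)} For every real trigonometric polynomial $g$ of degree $d\ge1$, the empirical distribution of $s_{n,1},\dots,s_{n,n-1}$ converges weakly along each residue class of $n$ modulo $d$. Lebesgue almost every such $g$ is nonresonant over all its regular intervals, and then the whole sequence converges to $\int\nu_\la\,d\mu(\la)$.
\end{thm}

The exponent in \eqref{repulsion} is that of the Gaussian orthogonal ensemble, although our matrices are complex and not random. Residue classes cannot be avoided in (b). For $g(x)=\cos2x$ the matrix splits into two tridiagonal ones, and the limit is $\frac12(\de_0+\de_2)$ for even $n$ and the uniform law on $[0,2]$ for odd $n$. Even symbols with $r\ge2$ are resonant, and we do not claim \eqref{repulsion} for them.

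\section{Prehistory}

The collective behavior of the eigenvalues is described by Szeg\H o's theorem, and the extreme eigenvalues were studied by Kac, Murdock, Szeg\H o, Parter, and Widom; see \cite{BGbook}. The individual inner eigenvalues were taken up by B\"ottcher, Grudsky, and Maksimenko \cite{BGM}, by Deift, Its, and Krasovsky \cite{DIK}, and by Bogoya, B\"ottcher, Grudsky, and Maximenko \cite{SL}. These papers treat simple-loop symbols, which have two intervals of monotonicity and nondegenerate extrema. The factorization \eqref{fact} and the phase \eqref{phase} for $r=1$ come from there. Ekstr\"om, Garoni, and Serra-Capizzano \cite{EGS} turned regular expansions into a fast algorithm and conjectured that nondegeneracy is superfluous. This was disproved in \cite{BBGM} with the symbol $(2\sin(x/2))^4$, on the basis of the exact equations in \cite{BG}. Later work covers $(2\sin(x/2))^6$ \cite{seven}, the symbols $(2\sin(x/2))^\al$ with $0<\al<2$ \cite{W}, and the part of the spectrum over which a non-monotone even symbol has one loop \cite{R1}. In all these results each level under consideration is crossed twice. The numerical difficulties caused by non-monotone symbols, including our opening example, are discussed in \cite{BESV}.

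For several loops, the closest earlier work concerns the characteristic polynomial. For banded matrices it can be expressed through a determinant of fixed size \cite{Trench,BGbook}. Rambour \cite{R2} considers smooth even non-monotone symbols, replaces the positive factor in \eqref{fact} by the inverse squared modulus of a predictor polynomial, and arrives at a determinant of fixed size. His conclusion is that the eigenvalues are values of the symbol at points within $O(1/n)$ of a uniform grid. We make a replacement of the same kind. Deift, Its, and Krasovsky explain that eigenvalues arise from cancellation between Fisher--Hartwig representations of $g-\la$, and they remark that this mechanism extends beyond their examples. Formula \eqref{CB} below is a sum of that type. In \cite{DIK}, however, the eigenvalues are identified by exhibiting $n$ sign changes of the determinant. With several loops, eigenvalues may be multiple or arbitrarily close, and for this reason we work with the inertia instead of the determinant. We are not aware of an earlier formula that gives the $j$th eigenvalue to within less than the mean gap for a general symbol with several loops, or of a limit theorem for the gaps in that case.

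Two further groups of ideas are borrowed. Embedding a banded Toeplitz matrix into a circulant in order to compute its eigenvalues from a small matrix goes back at least to Arbenz \cite{Arbenz}. We replace the roots of unity in this embedding by the nodes of a Szeg\H o quadrature \cite{JNT} that depends on $\la$. Next, $\det(I-U)$ has the form of the secular function of a quantum graph \cite{KS}. Counting by eigenphases and computing gap statistics by averaging over a torus are known from that subject \cite{BaGa,BW}; see \cite{KuSa,AV} for the zeros of such exponential polynomials in general. For Hermitian Toeplitz matrices with independent random entries, which are a different model, level repulsion was observed numerically by Bogomolny \cite{Bog}.

Section~\ref{s:exact} counts the nonpositive eigenvalues exactly for certain rational symbols, and Section~\ref{s:general} derives Theorem~\ref{T1} from this. In Section~\ref{s:main} we pass to the unitary matrix $U$ and prove Theorem~\ref{T2}. Theorem~\ref{T3} is proved in Section~\ref{s:noreg}, and Theorem~\ref{T4} in Sections~\ref{s:gaps} and~\ref{s:rep}.

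\section{An exact count for a class of rational symbols}\label{s:exact}

We write $z=e^{ix}$ and $f^\#(z)=\overline{f(1/\bar z)}$. Identifying $\bC^n$ with the polynomials $u$ of degree less than $n$, we have $\langle T_n(f)u,u\rangle=\frac1{2\pi}\int_0^{2\pi}f|u|^2dx$.

Fix $n,r\ge1$ and put $N=n+r$. Let $P$ be a real trigonometric polynomial of exact degree $r$, and let $q$ be a polynomial of degree at most $n$ without zeros in $|z|\le1$. Then
\[
\cB=z^Nq^\#/q
\]
is a Blaschke product of degree $N$. Hence $\cB(e^{ix})=e^{i\widetilde\Theta(x)}$ on $\bR$, where $\widetilde\Theta'>0$, and for each real $\al$ the equation $\cB(z)=e^{i\al}$ has exactly $N$ solutions $z_j=e^{ix_j}$, all on the unit circle. The following quadrature formula is classical \cite{JNT}. We include its short proof.

\begin{lem}\label{quad}
If $F$ is a linear combination of the powers $z^k$ with $|k|<N$, then
\[
\frac1{2\pi}\int_0^{2\pi}\frac{F}{|q|^2}\,dx=\sum_{j=1}^N\frac{F(z_j)}{|q(z_j)|^2\,\widetilde\Theta'(x_j)}.
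\]
\end{lem}

\begin{proof}
The right-hand side is a continuous periodic function of $\al$. The substitution $\al=\widetilde\Theta(x)$ shows that its Fourier coefficient of index $-m$ is the mean of $F\cB^m/|q|^2$ over the circle. For $m\ge1$ this function equals $z^NFq^{-2}\cB^{m-1}$, which is analytic in the disk and vanishes at the origin. Its mean is therefore zero. The case $m\le-1$ follows by conjugation, and only $m=0$ remains.
\end{proof}

Choose $\al$ so that $P(x_j)\ne0$ for all $j$. Let $\widetilde M$ be the matrix defined by \eqref{M} with $P$ and $\widetilde\Theta$, where the cotangent is continued to complex $x$ as $i(\cB+e^{i\al})/(\cB-e^{i\al})$.

\begin{prop}\label{exact}
The matrix $\widetilde M$ is Hermitian, and the number of nonpositive eigenvalues of $T_n(P/|q|^2)$ is
\[
\#\{j:P(x_j)<0\}-\Neg\widetilde M.
\]
\end{prop}

\begin{proof}
For $|k|<r$ the function under the residue sign in \eqref{M} is meromorphic and $2\pi$-periodic, and it tends to zero as $|\Im x|\to\infty$. So its residues add up to zero. The poles of the cotangent are the points $x_j$, with the residues $2/\widetilde\Theta'(x_j)$. Thus the entries of $\widetilde M$ are $\sum_je^{-ikx_j}/(P(x_j)\widetilde\Theta'(x_j))$. This shows that $\widetilde M$ is Hermitian and that
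\begin{equation}\label{Mform}
\langle\widetilde Mp,p\rangle=\sum_{j=1}^N\frac{|p(z_j)|^2}{P(x_j)\widetilde\Theta'(x_j)}\qquad(\deg p<r).
\end{equation}
Let $G=\diag(P(x_j))$, and let $E\subset\bC^N$ be the $n$-dimensional space of the vectors
\[
\left(\frac{u(z_j)}{q(z_j)\,\widetilde\Theta'(x_j)^{1/2}}\right)_{j=1}^N,\qquad\deg u<n.
\]
By Lemma~\ref{quad} with $F=P|u|^2$, the form of $T_n(P/|q|^2)$ is the restriction $G|_E$ of the form of $G$ to $E$. The same lemma with $F=z^kuq^\#$, $1\le k\le r$, gives
\[
\sum_j\frac{z_j^ku(z_j)}{q(z_j)\widetilde\Theta'(x_j)}=\frac1{2\pi}\int_0^{2\pi}\frac{z^ku}{q}\,dx=0.
\]
Comparing dimensions, we see that $E^\perp$ consists of the vectors $\bigl(z_j^{-r}p(z_j)\widetilde\Theta'(x_j)^{-1/2}\bigr)_j$ with $\deg p<r$. Hence \eqref{Mform} is the form $G^{-1}|_{E^\perp}$. It remains to use the identity
\[
\Neg G=\Neg(G|_E)+\dim\ker(G|_E)+\Neg(G^{-1}|_{E^\perp}).
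\]
If $G|_E$ is nondegenerate, it holds because $\bC^N$ is the $G$-orthogonal direct sum of $E$ and $G^{-1}E^\perp$. In general, apply this to $G-\eps I$ with small $\eps>0$. The kernel of $G|_E$ becomes negative, while $G^{-1}$ increases slightly, which leaves $\Neg(G^{-1}|_{E^\perp})$ unchanged.
\end{proof}

\section{From rational symbols to general symbols}\label{s:general}

We now approximate $h_\la$ by a function $1/|q|^2$. The inertia of $M_n(\la)$ may be extremely sensitive to perturbations. We therefore choose $q$ so that this matrix does not change at all.

In this section $\eps_n$ stands for a bound $Ce^{-cn}$ in setting (A) and for a bound $C_pn^{-p}$ with arbitrary $p$ in setting (S). In the latter setting we put $\de=0$. All constants are independent of $\la\in J$. Let
\[
D(z)=\exp\Bigl(\frac{c_0}2+\sum_{k\ge1}c_kz^k\Bigr),\qquad\text{so that}\qquad h_\la=DD^\#,\quad e^{i\Theta}=z^{n+r}D/D^\#.
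\]

\begin{lem}\label{approx}
For all large $n$ and all $\la\in J$ there is a polynomial $q$ of degree at most $n$ such that $|qD-1|\le\eps_n$ for $|z|\le e^\de$ and such that $qD-(qD)^\#$ vanishes at $e^{iy_1},\dots,e^{iy_{2r}}$, multiplicities included.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the algebra of functions continuous for $|z|\le e^\de$ and analytic inside, with the maximum norm. Let $q_0$ be the Taylor polynomial of $1/D$ of degree $n-r$, and put $v=q_0D-1$. We claim that $\|v\|\le\eps_n$.

In setting (S) this is clear, because $h_\la(x)$ is positive and smooth in $(x,\la)$. In setting (A), compactness gives $\de_0<\de<\de_1$ such that $g$ is analytic and omits the values from $J$ for $\de_0\le|\Im x|\le\de_1$. Then $|P_\la|^{\pm1}$ are uniformly bounded for $\de\le|\Im x|\le\de_1$. By the maximum principle, $|h_\la|^{\pm1}$ are uniformly bounded for $|\Im x|\le\de_1$. The Fourier coefficients of $\log|h_\la(x+i\de_1)|$ are $c_k\cosh k\de_1$, whence $|c_k|\le Ce^{-\de_1|k|}$. So $D^{\pm1}$ are uniformly bounded on a disk of radius greater than $e^\de$, and the claim follows.

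Next we construct a uniformly bounded real-linear map $R$ from $\mathcal A$ to the polynomials of degree at most $r$ such that $(f-Rf)-(f-Rf)^\#$ vanishes at the points $e^{iy_k}$, with multiplicities. Put $F=(f-f^\#)/2i$, and let $L$ be the polynomial of degree less than $2r$ that interpolates $z^rF$ at these points. Its coefficients are $O(\|f\|)$. In setting (S) this holds because the points are uniformly separated. In setting (A) it follows from Hermite's formula
\[
L(z)=\frac1{2\pi i}\oint\frac{\omega(\zeta)-\omega(z)}{\zeta-z}\,\frac{\zeta^rF(\zeta)}{\omega(\zeta)}\,d\zeta,\qquad\omega(z)=\prod_{k=1}^{2r}(z-e^{iy_k}),
\]
the integral being over the boundary of the annulus $e^{-\de}<|\zeta|<e^\de$. Since $F^\#=F$ and the points are symmetric about the unit circle, both $z^{-r}L$ and $(z^{-r}L)^\#$ interpolate $F$. So does their mean $\sum_{|k|\le r}\rho_kz^k$, in which $\rho_{-k}=\bar\rho_k$. We may now take $Rf=i\rho_0+2i\sum_{k=1}^r\rho_kz^k$.

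For large $n$ the map $s\mapsto1-R(vs)$ is a contraction on the polynomials of degree at most $r$. Its fixed point $s$ has norm at most $2$. For $q=sq_0$ we obtain
\[
qD=s+vs=1+\bigl(vs-R(vs)\bigr),
\]
which gives both assertions.
\end{proof}

\begin{prop}\label{sandwich}
In both settings, for all large $n$ and all $\la\in J$, the matrix $M_n(\la)$ is Hermitian and $K_n(\la)$ is the number of nonpositive eigenvalues of $T_n(P_\la/|q|^2)$, with $q$ from Lemma~\ref{approx}. Moreover,
\begin{equation}\label{sand}
N_n(\la-\eps_n)\le K_n(\la)\le N_n(\la+\eps_n).
\end{equation}
\end{prop}

\begin{proof}
As $qD$ is close to $1$, the polynomial $q$ has no zeros in $|z|\le e^\de$, and Section~\ref{s:exact} applies. We have $\cB e^{-i\Theta}=(qD)^\#/(qD)$. Hence $\cB$ and $e^{i\Theta}$ agree at the zeros of $P_\la$, with multiplicities, and so $\widetilde M=M_n(\la)$.

On the real line we may take $\widetilde\Theta=\Theta-2\arg(qD)$ with the principal value of the argument. Then $\widetilde\Theta=\Theta$ at the real zeros of $P_\la$. Both phases are increasing for large $n$, since $\eta_\la'$ is uniformly bounded. They therefore take values in $\al+2\pi\bZ$ equally often between two consecutive zeros. Now Proposition~\ref{exact} gives the first assertion. Finally,
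\[
g-\la-P_\la/|q|^2=(g-\la)\bigl(1-|qD|^{-2}\bigr),
\]
so $\|T_n(g)-\la I-T_n(P_\la/|q|^2)\|\le\eps_n$, and \eqref{sand} follows from the minimax principle.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T1}.}
Apply Proposition~\ref{sandwich} to each interval of the cover. The polynomial $q$ does not depend on $\al$, and hence neither does $K_n(\la)$. For $\la=\max g$ we have $P_\la\le0$ and $K_n(\la)=n$, so the infimum $\Lambda$ in the theorem is taken over a nonempty set. If $K_n(\la)\ge j$, then $\la_{n,j}\le\la+\eps_n$, which yields $\la_{n,j}\le\Lambda+\eps_n$. If $\min g\le\la<\Lambda$, then $K_n(\la)<j$ and $\la_{n,j}>\la-\eps_n$. Together with $\la_{n,j}\ge\min g$ this yields $\la_{n,j}\ge\Lambda-\eps_n$.\hfill$\square$

\begin{rem}
For $g(x)=(2\sin(x/2))^4$ we may take $J=[0,16]$ and $\de=2$. Then $r=2$, $h_\la=1$, and $\Theta(x)=(n+2)x$, which accounts for the denominator $n+2$ preferred in \cite{BBGM}. If $\la=g(s)$, the zeros are $\pm s$ and $\pm i\beta(s)$, where $\sinh(\beta/2)=\sin(s/2)$. For $\al=0$ the eigenvalues $m_0\pm m_1$ of $M_n(\la)$ vanish exactly when
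\[
\beta'(s)^{\pm1}\tanh\frac{(n+2)\beta(s)}2=\mp\tan\frac{(n+2)s}2.
\]
These are the two equations of \cite{BG,BBGM}.
\end{rem}

\section{The main equation on a regular interval}\label{s:main}

Let $g$ have $r$ loops over $\Om$. Then $P_\la=\Pi_a\Pi_b$ and $\si(y(\la))=2\pi\mu(\la)$. Let $V$ be the span of the functions $e^{i(k-(r-1)/2)x}$, $0\le k<r$. For $w$ without coordinates in $2\pi\bZ$, put
\[
X(w)=\cot\frac A2-S^\top\cot\frac B2\;S.
\]
By $w-\al$ we mean the vector obtained by subtracting $\al$ from each coordinate.

\begin{lem}\label{orth}
The matrix $S$ is orthogonal. There is a linear isomorphism $p\mapsto\xi$ of $V$ onto $\bC^r$, depending continuously on $\la$, such that
\begin{equation}\label{Xform}
\langle X(w)\xi,\xi\rangle=-\sum_{k=1}^{2r}\frac{|p(y_k)|^2}{P_\la'(y_k)}\cot\frac{w_k}2.
\end{equation}
In particular, $\Neg M_n(\la)=\Neg X(w_n(\la)-\al)$.
\end{lem}

\begin{proof}
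Put
\[
\xi_k=\frac{\sgn\Pi_a'(a_k)\;p(a_k)}{|P_\la'(a_k)|^{1/2}},\qquad\zeta_l=\frac{\sgn\Pi_a(b_l)\;p(b_l)}{|P_\la'(b_l)|^{1/2}}.
\]
Lagrange's formula
\[
p(x)=\sum_{k=1}^r\frac{p(a_k)\,\Pi_a(x)}{\Pi_a'(a_k)\,2\sin\frac{x-a_k}2}
\]
shows that $p\mapsto\xi$ is an isomorphism and that $\zeta=S\xi$. The periodic function $p(x)\overline{p(\bar x)}/P_\la(x)$ tends to zero as $|\Im x|\to\infty$, so its residues add up to zero. Since $P_\la'(a_k)<0<P_\la'(b_l)$, this means that $\|\zeta\|=\|\xi\|$. Hence $S$ is orthogonal. Formula \eqref{Xform} follows from $\zeta=S\xi$. For $w=w_n(\la)-\al$ its right-hand side is twice the form of $M_n(\la)$ on the coefficients of $p$.
\end{proof}

\begin{lem}\label{theta}
{\rm (a)} For $m\in\bZ^{2r}$ and $\al\in\bR$ we have
\begin{gather}
\tht_j(\la,w+2\pi m)=\tht_{j-\si(m)}(\la,w),\qquad\tht_j(\la,w-\al)=\tht_j(\la,w),\label{per}\\
0\le\si(w)-2\pi j-r\tht_j(\la,w)\le2\pi(r-1).\label{rough}
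\end{gather}

{\rm (b)} If $c_1I\le-iU'U^{-1}\le c_2I$ along a smooth path in $\Om\times\bR^{2r}$, then all difference quotients of each $\tht_j$ along this path lie in $[c_1,c_2]$.
\end{lem}

\begin{proof}
Clearly $\tht_{j+r}=\tht_j-2\pi$, so \eqref{norm} gives $\tht_j+\dots+\tht_{j+1-r}=\si(w)-2\pi j$. The terms of this sum lie in $[\tht_j,\tht_j+2\pi]$, and $U$ is not changed by the two shifts in \eqref{per}. This proves (a).

Near any point the ordered list of eigenphases can be numbered so that it is continuous. The difference of the two sides of \eqref{norm} is then continuous with values in $2\pi\bZ$, and so it is constant. Thus $\tht_j$ is continuous. By first order perturbation theory for a semisimple eigenvalue \cite[Theorem~II.5.4]{Kato}, $\tht_j$ has a right derivative at each point of the path, and this derivative is an eigenvalue of the compression of $-iU'U^{-1}$ to an eigenspace of $U$. It therefore lies in $[c_1,c_2]$, which implies (b).
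\end{proof}

It follows that the $\tht_j$ are uniformly Lipschitz on $J\times\bR^{2r}$ for every compact interval $J\subset\Om$. If $\la$ is fixed and only $w$ moves, then
\begin{equation}\label{gen}
-iU'U^{-1}=S^\top B'S-UA'U^{-1}.
\end{equation}

\begin{lem}\label{maslov}
For large $n$ and $\la\in J$ we have $K_n(\la)\ge j$ if and only if $\tht_j(\la,w_n(\la))\ge0$.
\end{lem}

\begin{proof}
By \eqref{K}, Lemma~\ref{orth}, and the second formula in \eqref{per}, it suffices to show that
\begin{equation}\label{index}
\max\{j:\tht_j(\la,w)\ge0\}=\sum_{k=1}^r\left(\left\lfloor\frac{B_k}{2\pi}\right\rfloor-\left\lfloor\frac{A_k}{2\pi}\right\rfloor\right)-\Neg X(w)
\end{equation}
whenever $w$ has no coordinate in $2\pi\bZ$. Adding $2\pi m$ to $w$ increases both sides by $\si(m)$. So we may assume that $w\in(0,2\pi)^{2r}$, and then the sum vanishes. With $U_A=e^{iA}$ and $U_B=S^\top e^{iB}S$, the identity $\cot(x/2)=i+2i/(e^{ix}-1)$ gives
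\begin{equation}\label{cayley}
X(w)=2i\,(U_B-I)^{-1}(U-I)\,U_A(U_A-I)^{-1}.
\end{equation}
Now replace $B$ by $tB$, $0<t\le1$. For small $t$ the matrix $X$ is negative definite. At $t=0$ the phases $\tht_{1-r},\dots,\tht_0$ are the numbers $-A_k\in(-2\pi,0)$. Thus both sides of \eqref{index} equal $-r$ for small $t$. As $t$ grows, the eigenvalues of $X$ strictly increase, and by \eqref{gen} so do the $\tht_j$. Hence both sides are right-continuous step functions of $t$, with the jumps $\dim\ker(U-I)$ and $\dim\ker X$. These are equal by \eqref{cayley}.
\end{proof}

Since $a_k'<0<b_k'$, formula \eqref{gen} shows that the difference quotients of the function $t\mapsto\tht_j(\la,w+ty'(\la))$ lie between two positive constants, uniformly in $j$, $w$, and $\la\in J$. Denote its only zero by $t_j(\la,w)$, and put $\tau_j=\mu'(\la)t_j$. These functions are locally Lipschitz in $(\la,w)$ and non-decreasing in $j$, and they obey the rules \eqref{per}. From \eqref{rough} and $\si(y')=2\pi\mu'$ we get
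\begin{equation}\label{tau}
0\le\tau_j(\la,w)-j+\frac{\si(w)}{2\pi}\le r-1,\qquad\text{and hence}\qquad0\le\tau_{j+1}-\tau_j\le r.
\end{equation}

\begin{prop}\label{local}
Let $J,J'$ be as in Theorem~\ref{T2} and fix $L>0$. If $n$ is large, $\la\in J$, and $|j-n\mu(\la)|\le L$, then \eqref{main} has exactly one solution $\Lambda_{n,j}$ in $J'$. Uniformly in $\la$ and $j$, we have $\la_{n,j}=\Lambda_{n,j}+O(n^{-p})$ for every $p$, and
\begin{equation}\label{loc}
\la_{n,j}=\la+\frac{t_j(\la,w_n(\la))}n+O(n^{-2}),\qquad n\mu(\la_{n,j})-n\mu(\la)=\tau_j(\la,w_n(\la))+O(n^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Put $\varphi(x)=\tht_j(x,w_n(x))$ for $x\in J'$. Along the path $x\mapsto(x,w_n(x))$ we have
\[
-iU'U^{-1}=n\bigl(S^\top\diag(b_k')S-U\diag(a_k')U^{-1}\bigr)+O(1).
\]
So the difference quotients of $\varphi$ are at least $cn$. Since $\si(w_n(\la))=2\pi n\mu(\la)+O(1)$, the number $t=t_j(\la,w_n(\la))$ is bounded by \eqref{tau}. Therefore $w_n(\la+t/n)=w_n(\la)+ty'(\la)+O(1/n)$, and the Lipschitz property gives $\varphi(\la+t/n)=O(1/n)$. Hence $\varphi$ has exactly one zero $\Lambda_{n,j}$ in $J'$, and $\Lambda_{n,j}=\la+t/n+O(n^{-2})$.

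By Lemma~\ref{maslov}, for $x\in J'$ we have $K_n(x)\ge j$ exactly when $x\ge\Lambda_{n,j}$. Now \eqref{sand} gives $|\la_{n,j}-\Lambda_{n,j}|\le C_pn^{-p}$, and \eqref{loc} follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Part (a) is Proposition~\ref{local} with $\la=u_{n,j}$. Let $\mathbf e$ be the last coordinate vector of $\bR^{2r}$, so that $\si(\mathbf e)=1$, and put
\[
\widehat w=w-\si(w)\mathbf e,\qquad F_1(\la,w)=t_0\bigl(\la,\widehat w+\psi(\la)\bigr).
\]
By \eqref{per}, $F_1$ is $2\pi$-periodic in each coordinate of $w$. If $\la=u_{n,j}$ and $w=ny(\la)$, then $\si(w)=2\pi j$, and hence $t_k(\la,\widehat w+\psi(\la))=t_{j+k}(\la,w_n(\la))$ for all $k$. So (b) follows from \eqref{loc}.

Let $\mathcal O$ be the set of all $(\la,w)$ such that $t_{-1}<t_0<t_1$ at $(\la,\widehat w+\psi(\la))$, and consider
\[
G(\la,w,t,\eps)=\tht_0\Bigl(\la+\eps t,\ \widehat w+t\int_0^1y'(\la+\eps tx)\,dx+\psi(\la+\eps t)\Bigr).
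\]
If $(\la,w)\in\mathcal O$, $t=F_1(\la,w)$, and $\eps=0$, then $\tht_{-1}>\tht_0=0>\tht_1$, so $1$ is a simple eigenvalue of $U$. Near such a point $G$ is smooth and $\partial G/\partial t>0$. By the implicit function theorem, the equation $G=0$ has a solution
\[
t=F_1(\la,w)+\eps F_2(\la,w)+\dots+\eps^{p-1}F_p(\la,w)+O(\eps^p)
\]
with smooth coefficients, uniformly on compact subsets of $\mathcal O$. For $\la=u_{n,j}$, $w=ny(\la)$, and $\eps=1/n$, the equation $G=0$ is \eqref{main} at the point $\la+t/n$. By \eqref{loc}, the condition on the gaps places $(\la,w)$ in the compact subset of $\mathcal O$ on which $\la\in J$ and $\tau_1-\tau_0$, $\tau_0-\tau_{-1}$ are at least $\gamma/2$. This proves (c). If $r=1$, then $\tau_{j+1}-\tau_j=1$ by \eqref{tau}, and $G$ does not depend on $w$ because $\tht_0=\si$ and $\si(\widehat w)=0$.\hfill$\square$

\begin{rem}
Take the opening example and $-9/4<\la<0$. The zeros are $\pm a,\pm b$ with $0<a<b<\pi$, and $\eta_\la=0$. One finds $S_{11}^2=\sin a\sin b/\sin^2\frac{a+b}2$, and the equation $\det(I-U)=0$ becomes
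\[
\frac{\sin\bigl((n+2)\frac{b-a}2\bigr)}{\sin\frac{b-a}2}=\pm\frac{\sin\bigl((n+2)\frac{b+a}2\bigr)}{\sin\frac{b+a}2}.
\]
The two competing frequencies are visible here. Equation \eqref{main} tells in addition which root is the $j$th eigenvalue.
\end{rem}

\section{There is no regular two term expansion for several loops}\label{s:noreg}

Let $r\ge2$. Denote by $\mathcal K_0$ the set of indices $k$ for which $|a_k'(\la)|$ is minimal and by $\mathcal L_0$ the set of indices $l$ for which $b_l'(\la)$ is minimal. Put
\[
\Gamma(\la,w)=\sum_{k\in\mathcal K_0}\sum_{l\in\mathcal L_0}S_{lk}^2\,e^{i(B_l-A_k)}.
\]

\begin{lem}\label{progression}
If $\tau_{k+1}(\la,w)-\tau_k(\la,w)=1$ for $0\le k<4^r$, then $\Gamma(\la,w)=0$.
\end{lem}

\begin{proof}
Expansion into principal minors and the Cauchy--Binet formula give
\begin{equation}\label{CB}
\det(I-U(\la,w))=\sum_{|\mathcal K|=|\mathcal L|}(-1)^{|\mathcal K|}(\det S_{\mathcal L,\mathcal K})^2\exp i\Bigl(\sum_{l\in\mathcal L}B_l-\sum_{k\in\mathcal K}A_k\Bigr),
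\end{equation}
where $\mathcal K,\mathcal L\subset\{1,\dots,r\}$. Thus $\det(I-U(\la,w+ty'))=\sum_\omega\gamma_\omega e^{i\omega t}$ with at most $4^r$ frequencies $\omega\in[0,2\pi\mu']$. By assumption, this sum vanishes at $t=t_0+k/\mu'$ for $0\le k\le4^r$. The numbers $e^{i\omega/\mu'}$ with $0<\omega<2\pi\mu'$ differ from each other and from $1$. Since Vandermonde matrices are invertible, $\gamma_\omega=0$ for all these $\omega$. The smallest positive frequency is $\min|a_k'|+\min b_l'$. It is less than $2\pi\mu'$ because $r\ge2$, and its coefficient is $-\Gamma(\la,w)$.
\end{proof}

\begin{lem}\label{nocancel}
Under the hypotheses of Theorem~\ref{T3}(a), there are $c_0>0$ and a compact interval $J_0$ in the interior of $J$ such that $\mathcal K_0,\mathcal L_0$ are constant on $J_0$ and $|\Gamma(\la,w_n(\la))|\ge c_0$ for all $\la\in J_0$ and all $n$.
\end{lem}

\begin{proof}
Under the hypothesis on the slopes, $\mathcal K_0$ and $\mathcal L_0$ are fixed singletons on some interval, and there $|\Gamma|=S_{lk}^2>0$.

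Let $g$ be analytic, with least period $2\pi/d$. If $a_k'=a_l'$ at infinitely many points of $J$, then $a_k-a_l$ is constant, and by analytic continuation this constant is a period of $g$. The same holds for the $b_k$. So on some subinterval of $J$ the points with indices in $\mathcal K_0$ and $\mathcal L_0$ are, modulo $2\pi$, exactly $a+2\pi m/d$ and $b+2\pi m/d$, $0\le m<d$, where $a$ is one of the $a_k$ and $b$ is one of the $b_l$. The functions $|\Pi_a|$, $|\Pi_b|$, $h_\la$, and $\eta_\la$ have the period $2\pi/d$. Hence \eqref{S} gives
\[
|\Gamma(\la,w_n(\la))|=\rho(\la)\left|\sum_{m=0}^{d-1}\frac{e^{2\pi im(n+r)/d}}{\sin^2\bigl(\frac{b-a}2+\frac{\pi m}d\bigr)}\right|
\]
with a positive continuous function $\rho$. As $n$ varies, the sum runs through at most $d$ meromorphic functions of $b-a$. None of them vanishes identically, since each has a pole at the origin. As $b-a$ strictly increases with $\la$, we can choose $J_0$ free of their zeros.
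\end{proof}

\noindent{\bf Proof of Theorem~\ref{T3}.}
(a) Consider the set of all $(\la,w)\in J_0\times\bR^{2r}$ with $|\Gamma(\la,w)|\ge c_0$ and $\si(w)=\si(\psi(\la))$. It is compact modulo the lattice $\{2\pi m:m\in\bZ^{2r},\ \si(m)=0\}$, under which the $\tau_k$ are invariant. By Lemma~\ref{progression}, the continuous function $\max_{0\le k<4^r}|\tau_{k+1}-\tau_k-1|$ has a positive minimum on this set. If $\la=u_{n,j}\in J_0$, then the point $(\la,w_n(\la)-2\pi j\mathbf e)$ belongs to the set, and at this point $\tau_{k+1}-\tau_k=s_{n,j+k}+O(1/n)$ by \eqref{loc}. This proves the estimate for the gaps.

Suppose \eqref{regular} holds with $p=1$ along a subsequence. Then $f_0=Q$ on $\mu(J)$ by Theorem~\ref{T2}(b). Subtracting consecutive expansions and using the uniform continuity of $f_1$, we obtain $\la_{n,j+1}-\la_{n,j}=Q'(j/n)/n+o(1/n)$. Hence $s_{n,j}\to1$ uniformly for $u_{n,j},u_{n,j+1}\in J$, which is a contradiction.

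(b) Suppose $g$ has at least two local maxima per period. For $\la$ slightly below the lowest of them, the set $\{g>\la\}$ has at least two components modulo $2\pi$, and (a) applies.

Now suppose there is only one local maximum. Then $r=1$ over every regular interval. As $\la$ tends to a critical value, $a_1(\la)$ or $b_1(\la)$ tends to a critical point, so $\mu'(\la)\to\infty$. Thus $Q$, extended by constants outside $[0,1]$, belongs to $C^1(\bR)$, and $Q'$ vanishes on the finite set $Z$ formed by the images of the critical values under $\mu$. From \eqref{K} we see that $K_n(\la)=n\mu(\la)+O(1)$ uniformly on $g(\bR)$. By Theorem~\ref{T1}, $\la_{n,j}$ lies between $Q((j-C)/n)$ and $Q((j+C)/n)$ up to an exponentially small error. Therefore
\begin{equation}\label{crude}
n\,|\la_{n,j}-Q(j/n)|\le CQ'(j/n)+o(1)
\end{equation}
uniformly in $j$. By Theorem~\ref{T2}, we have $n(\la_{n,j}-Q(j/n))=f_1(j/n)+O(1/n)$ locally uniformly on $[0,1]\setminus Z$, with a continuous function $f_1$. Estimate \eqref{crude} implies $|f_1|\le CQ'$, so $f_1$ extends continuously by zero to $Z$. It also shows that $n(\la_{n,j}-Q(j/n))-f_1(j/n)$ is as small as we wish if $j/n$ is close to $Z$ and $n$ is large. Thus \eqref{regular} holds uniformly with $f_0=Q$.\hfill$\square$

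\section{The distribution of the gaps}\label{s:gaps}

Let $dw$ be the normalized Haar measure on $\bT^{2r}$. The shift $w\mapsto w+ty'(\la)$ preserves $dw$ and translates all $\tau_j$ by the same amount $-\mu'(\la)t$. Hence the measure on the left of
\begin{equation}\label{nu}
\int_{\bT^{2r}}\sum_{j\in\bZ}\de_{(\tau_j,\ \tau_{j+1}-\tau_j)}\,dw=d\tau\otimes\nu_\la
\end{equation}
is translation invariant in its first variable, and \eqref{nu} defines a measure $\nu_\la$. By \eqref{tau}, $\nu_\la$ is a probability measure on $[0,r]$.

Fix a continuous compactly supported function $\chi\ge0$ with integral $1$. For a bounded continuous function $\Phi$ put
\[
W(\la,w)=\sum_{j\in\bZ}\chi(\tau_j)\,\Phi(\tau_{j+1}-\tau_j).
\]
This function is continuous on $\Om\times\bT^{2r}$ and satisfies $W(\la,w-\al)=W(\la,w)$. By \eqref{nu}, its mean over $w$ is $\int\Phi\,d\nu_\la$.

\begin{prop}\label{limit}
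Let $J\subset\Om$ be a compact interval, and let $\Sigma_n=\frac1n\sum_{u_{n,j}\in J}\Phi(s_{n,j})$. If $g$ is nonresonant over $\Om$, then $\Sigma_n\to\int_J\int\Phi\,d\nu_\la\,d\mu(\la)$. If $g$ is a trigonometric polynomial of degree $d$, then $\Sigma_n$ converges along each residue class modulo $d$.
\end{prop}

\begin{proof}
By \eqref{tau} and \eqref{loc}, uniformly in $\la\in J$,
\[
W(\la,w_n(\la))=\sum_j\chi\bigl(n\mu(\la_{n,j})-n\mu(\la)\bigr)\Phi(s_{n,j})+o(1).
\]
Indeed, the arguments of $\chi$ are monotone in $j$, so only indices with $|j-n\mu(\la)|\le L$ contribute to either side, for some fixed $L$. Integrate over $J$ with respect to $d\mu(\la)$. Apart from a bounded number of indices, for which it is $O(1/n)$, the integral of the factor $\chi(\cdot)$ equals $1/n$ if $u_{n,j}\in J$ and $0$ otherwise. Thus
\[
\Sigma_n=\int_JW\bigl(\la,ny(\la)+\psi(\la)\bigr)\,d\mu(\la)+o(1).
\]
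On $J\times\bT^{2r}$, the function $W$ is the uniform limit of its Fej\'er means in $w$. These have the same mean as $W$ and contain only harmonics $e^{im\cdot w}$ with $\sum m_k=0$. It therefore suffices to study the integrals
\[
\int_Jc(\la)\,e^{in\,m\cdot y(\la)}\,d\la
\]
for such $m$ and continuous $c$. If $m\cdot y'\ne0$ almost everywhere, the integral tends to zero by the Riemann--Lebesgue lemma, applied on the intervals where $m\cdot y'\neq0$. This settles the nonresonant case.

Let $g$ be a trigonometric polynomial of degree $d$. Since $m\cdot y$ is analytic, the only other possibility is that $e^{im\cdot y(\la)}$ is a constant $\kappa$. We show that $\kappa^d=1$, which completes the proof. The functions $z_k=e^{iy_k(\la)}$ are branches of the algebraic function defined by $\sum\hat g_lz^l=\la$. Continue them along a path to infinity that avoids the branch points. Each branch satisfies either $z_k^d\sim\la/\hat g_d$ or $z_k^d\sim\hat g_{-d}/\la$. Let $m_+$ be the sum of the $m_k$ over the branches of the first kind. The remaining $m_k$ add up to $-m_+$, and so
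\[
\kappa^d=\prod_kz_k^{dm_k}\sim\left(\frac{\la^2}{\hat g_d\,\hat g_{-d}}\right)^{m_+}.
\]
This forces $m_+=0$ and $\kappa^d=1$.
\end{proof}

\begin{prop}\label{generic}
Almost every real trigonometric polynomial of degree $d$ is nonresonant over all its regular intervals.
\end{prop}

\begin{proof}
Fix $1\le r\le d$ and a nonzero $m\in\bZ^{2r}$ with $\sum m_k=0$. A real trigonometric polynomial $f$ of degree at most $d$ with exactly $2r$ real zeros, all simple, has the form $f=\Pi_a\Pi_bh$. Here $a_1<b_1<\dots<b_r<a_1+2\pi$, and $h$ is a positive trigonometric polynomial of degree at most $d-r$. The pairs $(y,h)$ form a convex open subset of $\bR^{2d+1}$, on which $\sum m_k/f'(y_k)$ is analytic.

There are two neighboring zeros that carry different integers $m_k$. If we let them merge, the corresponding numbers $1/f'(y_k)$ tend to infinity and their quotient tends to $-1$, while the others stay bounded. So our analytic function is not identically zero, and its zero set has measure zero. The image of this set under the smooth map $(y,h)\mapsto f\in\bR^{2d+1}$ has measure zero, too.

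Let $\mathcal E$ be the union of these images over all $r$ and $m$. For almost every $g$ we have $g-\la\notin\mathcal E$ for all rational $\la$. For such $g$, none of the analytic functions $m\cdot y'$ vanishes identically on a regular interval.
\end{proof}

\section{Neighboring eigenvalues repel each other}\label{s:rep}

We write $f_1\asymp f_2$ if $f_1/f_2$ stays between two positive constants. For $m\in\bR^{2r-1}$, let $H(m)=(m_{k+l})_{k,l=0}^{r-1}$ be the associated Hankel matrix. Let $Z_r(s)$ be the set of all $m$ for which $H(m)$ has at least two singular values not exceeding $s$.

\begin{lem}\label{hankel}
For fixed $r\ge2$ and $R>0$, the volume of $Z_r(s)\cap\{|m|\le R\}$ is $\asymp s^3$ for $0<s\le1$.
\end{lem}

\begin{proof}
The set $Z_2(s)$ is a ball of radius $s$ for a norm on $\bR^3$. Let $r\ge3$ and assume the assertion for $r-1$.

If $m_0\ne0$, put $m(x)=\sum m_kx^k$ and $\ell(x)=1/m(x)=\sum\ell_kx^k$. The map $m\mapsto(\ell_0,\dots,\ell_{2r-2})$ is a smooth involution of the set $\{m_0\ne0\}$. We have
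\[
\sum_{k,l\ge0}m_{k+l}x^ky^l=\frac{xm(x)-ym(y)}{x-y},
\]
and multiplication by $\ell(x)\ell(y)$ turns this series into
\[
\frac{x\ell(y)-y\ell(x)}{x-y}=\ell_0-\sum_{k,l\ge1}\ell_{k+l}x^ky^l.
\]
In other words, with the lower triangular Toeplitz matrix $L=(\ell_{k-l})$ we have the classical identity
\[
LH(m)L^\top=(\ell_0)\oplus\bigl(-H(\ell')\bigr),\qquad\ell'=(\ell_2,\dots,\ell_{2r-2}).
\]
In a small neighborhood of a point with $m_0\ne0$ and for small $s$, it follows that
\[
\ell'\in Z_{r-1}(s/C)\ \Longrightarrow\ m\in Z_r(s)\ \Longrightarrow\ \ell'\in Z_{r-1}(Cs).
\]
By the induction hypothesis, the part of $Z_r(s)$ in this neighborhood has volume $O(s^3)$. Near the point $(R/2,0,\dots,0)$, at which $\ell'=0$, it has volume at least $cs^3$. This proves the lower bound.

The local upper bound holds near every $m\ne0$. To see this, regard $m$ as the linear functional on binary forms of degree $2r-2$ that sends $x^{2r-2-k}y^k$ to $m_k$. Then $H(m)$ is the matrix of the bilinear form $(p_1,p_2)\mapsto m(p_1p_2)$ on forms of degree $r-1$. An invertible linear substitution of the variables acts linearly on $m$ and by congruence on $H(m)$. Since the powers of linear forms span all forms of degree $2r-2$, some substitution makes $m_0\ne0$.

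By compactness, the part of $Z_r(s)$ in the shell $1/2\le|m|\le1$ has volume at most $Cs^3$ for small $s$, and hence for all $s>0$. By homogeneity, the part in $\rho/2\le|m|\le\rho$ has volume at most $C\rho^{2r-1}(s/\rho)^3=C\rho^{2r-4}s^3$. As $r\ge3$, we can sum over $\rho=2^{-k}R$.
\end{proof}

\begin{prop}\label{repel}
If $r\ge2$ and $J\subset\Om$ is a compact interval, then $\nu_\la([0,s])\asymp s^2$ for $0<s\le1$, uniformly in $\la\in J$.
\end{prop}

\begin{proof}
It suffices to consider small $s$. Let $E(s)\subset\bT^{2r}$ be the set of all $w$ for which $I-U(\la,w)$ has at least two singular values not exceeding $s$. We first show that its measure is $\asymp s^3$.

Put $\eps=\pi/(2r+1)$ and $\mathcal C=[\eps,2\pi-\eps]^{2r}$. For each $w$, one of the $2r+1$ points $w-2k\eps$, $0\le k\le2r$, lies in $\mathcal C$ modulo $2\pi$. Since $E(s)$ is invariant under these shifts, its measure is comparable to that of $E(s)\cap\mathcal C$. On $\mathcal C$ the singular values of $I-U$ are comparable to those of $X(w)$, by \eqref{cayley}. In the basis $\cos^{r-1-k}(x/2)\sin^k(x/2)$, $0\le k<r$, of $V$, the form \eqref{Xform} has the Hankel matrix $H(m)$ with
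\[
m_l=-\sum_{k=1}^{2r}\frac{\cos^{2r-2-l}(y_k/2)\,\sin^l(y_k/2)}{P_\la'(y_k)}\,v_k,\qquad v_k=\cot\frac{w_k}2.
\]
As $w$ runs through $\mathcal C$, the vector $v$ runs through a cube centered at the origin, with a density bounded above and below. The linear map $v\mapsto m$ depends continuously on $\la$. It is onto, because a nonzero binary form of degree $2r-2$ cannot vanish in $2r$ different directions. Hence $m$ has a bounded density with bounded support, and this density is bounded below near the origin, uniformly in $\la\in J$. Lemma~\ref{hankel} now gives our claim.

The singular values of $I-U$ are the numbers $2|\sin(\tht_j/2)|$ for $r$ consecutive indices $j$, and $c|\tau_j|\le|\tht_j|\le C|\tau_j|$ by the definition of $\tau_j$. So the set of $w$ for which $[-s,s]$ contains at least two of the $\tau_j$ lies between $E(s/C)$ and $E(Cs)$. The number of indices $j$ with $\tau_j,\tau_{j+1}\in[-s,s]$ is positive exactly on this set, and it is bounded by \eqref{tau}. Computing the mean of this number from \eqref{nu}, we obtain
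\[
\int(2s-x)_+\,d\nu_\la(x)\asymp s^3.
\]
The integral lies between $s\,\nu_\la([0,s])$ and $2s\,\nu_\la([0,2s])$, and both bounds follow.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T4}.}
The number of indices with $u_{n,j}\in J$ is $n|\mu(J)|+O(1)$, so part (a) follows from Propositions~\ref{limit} and~\ref{repel}.

A trigonometric polynomial of degree $d\ge1$ has finitely many critical values, and its function $\mu$ is continuous. Given $\eps>0$, we can therefore choose finitely many disjoint compact subintervals of regular intervals that contain $u_{n,j}$ for all but $\eps n+O(1)$ indices $j$. For the indices so covered we have $s_{n,j}\le d+o(1)$ by \eqref{tau} and \eqref{loc}, so no mass escapes to infinity. Applying Proposition~\ref{limit} to each of these intervals and letting $\eps\to0$, we obtain the convergence along residue classes, as well as the limit $\int\nu_\la\,d\mu(\la)$ in the nonresonant case. By Proposition~\ref{generic}, this case occurs for almost every $g$.\hfill$\square$

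\end{document}
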